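\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}:\par\medskip}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\pf}{\smallskip\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\par\medskip}
\newcommand{\E}{\mathbb E}

\begin{document}

\centerline{\bf\large Activation energy of the Ising model}
\bigskip
\centerline{\bf\large on directed Barab\'asi-Albert networks}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent Abstract:

We prove the Arrhenius law seen in simulations of heat-bath Ising spins on directed Barab\'asi-Albert networks, and we identify its constant. With $m\ge3$ neighbours per site and sweeps in order of age, the mean decay time of the magnetization is $\exp(\Delta/T+O(1))$ as $T\to0$, uniformly in the size of a large network. The activation energy $\Delta$ is an integer which does not self-average: for $m=7$ each of the values $14,16,\dots,32$ has positive probability. For large $m$ it equals $\frac12m^2-\frac12(6/\pi)^{2/3}m^{4/3}+o(m^{4/3})$ in probability.

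\head{Introduction}

Sumour and Shabat [1] simulated Ising spins on a scale-free network [2] in which each site feels only the $m$ sites it chose on arrival. They fitted the decay time of the magnetization to $\tau\propto\exp({\rm const}(m)/T)$. Later simulations [3,4] supported this fit, although [3] left a power law open as an alternative. We know of no published proof of the law, and of no determination of its constant.

Arrhenius laws are established for reversible dynamics on fixed finite graphs [5], including undirected random graphs [6]. The present dynamics is irreversible, and we want estimates that hold uniformly in the size. The closest rigorous work treats types which are assigned once, as a graph grows: Antunovi\'c, Mossel and R\'acz [7] for preferential attachment, and [8,9] for other random acyclic graphs. We use the urn description of [7]. Here, however, the network is frozen while the spins make exponentially many attempts to reverse, so all rare fluctuations must be controlled on one and the same network.

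\head{Directed Barab\'asi-Albert network}

We use the construction of [1]. It starts from a {\it core} of $m$ sites, each having all $m$ core sites, itself included, as neighbours. A list initially holds $m$ copies of every core site. The {\it bulk} sites $l=1,2,\dots$ are then added in turn. Site $l$ draws $m$ entries of the list independently and uniformly. These are its neighbours, counted with multiplicity. The drawn entries and $m$ copies of $l$ are appended, after which the list has length $m(m+2l)$. We grow one infinite network. The network of size $N$ consists of the core and the first $N$ bulk sites.

Given spins $\sigma_i=\pm1$, the field $h_i$ is the sum of the spins of the neighbours of $i$. We write $k$ for the number of down spins in the core, and $S=m-2k$. Let $p_l$ be the fraction of list entries with a down spin after step $l$, and put $s_l=m(1-2p_l)$. Then $s_0=S$ and
\begin{equation}
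(m+2l)s_l=(m+2l-2)s_{l-1}+h_l+m\sigma_l. \label{rec}
\end{equation}
Let $M_N$ be the average of the $m+N$ spins. Every site has at least $m$ entries, so the fractions of down and up spins are at most $2p_N$ and $2(1-p_N)$.

\head{Ising magnet using ordered sweeps}

We set $J=k_B=1$ and $\beta=1/T$. (Temperatures in [1,3] must be multiplied by $2.269$.) A heat-bath update sets $\sigma_i=\pm1$ with probability $1/(1+e^{\mp2\beta h_i})$. A {\it sweep} updates all sites in order of age, core first; this is how we read the time step of [1]. Starting from all spins up, $\tau$ is the first sweep after which $M_N\le3/4$. Brackets $\langle\cdot\rangle$ denote thermal averages on a fixed network.

An update is an {\it error} if the new spin opposes a nonzero field. Its {\it cost} is then $2|h_i|$, and otherwise zero. An outcome of cost $c$ has probability
\begin{equation}
e^{-\beta c}/(1+e^{-2\beta|h_i|}). \label{prob}
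\end{equation}
To pass from $j$ to $j+1$ down spins in the core costs $2(m-2j)^+$. Thus reaching $k$ down spins costs at least
\[
V(k)=\sum_{0\le j<k}2(m-2j)^+ .
\]
For $k\le\lceil m/2\rceil$ this equals $\frac12[(m+1)^2-(S+1)^2]$. For $k\ge m/2$ it equals
\[
\Gamma=\lfloor(m+1)^2/2\rfloor .
\]
Define
\[
H_N(\sigma)=V(k)+2\sum_{l=1}^N(-\sigma_lh_l)^+,\qquad
\Delta_N=\min\{H_N(\sigma):M_N(\sigma)\le3/4\}.
\]
This is a minimum-cost cascade problem, akin to the partial incentive problems of [10]. The all-down state and the cost of the first down spin show that $2m\le\Delta_N\le\Gamma$. All costs are multiples of $d$, where $d=2$ for odd $m$ and $d=4$ for even $m$.

\stat{Theorem 1} {\it Let $m\ge3$. For almost every network there are integers $N_0$ and $\Delta$ such that $\Delta_N=\Delta$ for all $N\ge N_0$. As $T\to0$, uniformly in $N\ge N_0$,
\[
\langle\tau\rangle=\exp(\Delta/T+O(1)),
\]
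and $\tau/\langle\tau\rangle$ converges in law to an exponential variable of mean one. If $m$ is odd, there is a positive integer $A$, depending on the network but not on $N$, such that $\langle\tau\rangle=(1/A+o(1))e^{\Delta/T}$.}

\stat{Theorem 2} {\it Let $m\ge3$. The values which $\Delta$ takes with positive probability are exactly $2m,\,2m+d,\,2m+2d,\dots,\Gamma$.}

\stat{Theorem 3} {\it As $m\to\infty$,
\[
\frac{m^2/2-\Delta}{m^{4/3}}\longrightarrow\frac12\Big(\frac6\pi\Big)^{2/3}\approx0.77
\quad\mbox{in probability.}
\]}

\head{Cascades on the fixed network}

Fix $m\ge3$ and put $\delta=1/(10m^2)$. A {\it cascade} is specified by the core spins, a set of {\it marked} bulk sites with prescribed spins, and a number $t\in\{0,1,\dots,\infty\}$. An unmarked site $l$ takes the sign of its field. If its field is zero, it goes down for $l\le t$ and up for $l>t$. The cascade is {\it standard} if $t=\infty$. This specification does not depend on the network, and it produces a configuration on every network.

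\stat{Lemma 1} {\it There are $\eta>0$ and $n_*$, depending only on $m$, such that for $n\ge n_*$ the following holds with probability at least $1-e^{-\delta^2n/100}$, conditionally on the first $n$ bulk sites.

$(P_n)$ For every cascade with at most $\eta n$ marks in $[1,2n]$, and for both $q=p$ and $q=1-p$: if $q_n\le\delta$, then $q_{2n}\le\delta$ and $q_l\le3\delta/2$ for $n\le l\le2n$.}

\pf Fix a cascade with $p_n\le\delta$. The case $q=1-p$ is symmetric, since we do not use the tie rule. The increments of $X_l=(m+2l)p_l$ lie in $[0,2]$. An unmarked site needs at least two down links to go down. If $p_{l-1}\le3\delta/2$, the conditional mean of its increment is therefore at most
\[
p_{l-1}+\tbinom m2p_{l-1}^2\le1.65\,\delta .
\]
A mark adds at most one. By the maximal Azuma-Hoeffding inequality, the martingale part of $X_l-X_n$ stays below $0.2\,\delta n$ on $[n,2n]$, except with probability $e^{-\delta^2n/50}$. If $\eta\le\delta/10$, induction on $l$ then gives
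\[
X_l\le\delta(m+2n)+1.65\,\delta(l-n)+0.3\,\delta n .
\]
The right side is at most $\frac32\delta(m+2l)$, and for $l=2n$ it is at most $\delta(m+4n)$.

At most $2^m(2n+1)(4e/\eta)^{\eta n}$ of the cascades concerned differ on $[1,2n]$. For small $\eta$ and large $n$ this is less than $\frac12e^{\delta^2n/100}$, and a union bound finishes the proof.\eop

Suppose that $(P_n)$ holds for $n=n_1,2n_1,4n_1,\dots$. Call a cascade {\it sparse} if it has at most $\eta n$ marks in $[1,2n]$ for each such $n$. Iterating $(P_n)$ shows that for sparse cascades and all $N\ge n_1$,
\begin{equation}
p_{n_1}\le\delta\ \Rightarrow\ M_N\ge\tfrac{14}{15},\qquad
p_{n_1}\ge1-\delta\ \Rightarrow\ M_N\le-\tfrac{14}{15}. \label{trap}
\end{equation}

We next use a standard result on stochastic approximation ([11], Corollary 2.7 and Theorem 2.9; it is applied to preferential attachment in [7]). Let a bounded sequence satisfy
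\[
Z_l-Z_{l-1}=\frac{b(Z_{l-1})+\zeta_l}{m+2l},
\]
where $b$ is a nonzero polynomial and the $\zeta_l$ are bounded martingale differences. Then $Z_l$ converges almost surely to a zero of $b$. It almost surely does not converge to a given zero $z$ with $b'(z)>0$, provided the conditional means of $\zeta_l^+$ and $\zeta_l^-$ are bounded away from zero when $Z_{l-1}$ is near $z$.

Call a cascade {\it small} if it is standard and has at most $\Gamma/2$ marks.

\stat{Lemma 2} {\it Almost surely there is an $n_1$ such that $\eta n_1\ge\Gamma+2$, $(P_n)$ holds for all $n\ge n_1$, and every small cascade has $p_{n_1}\le\delta$ or $p_{n_1}\ge1-\delta$.}

\pf Fix a small cascade. After its last mark, $p_l$ obeys the above recursion with $b(p)=f(p)-p$, where $f(p)={\rm Prob}({\rm Bin}(m,p)\ge m/2)$.

With $j=\lceil m/2\rceil$, the derivative $f'$ is proportional to $p^{j-1}(1-p)^{m-j}$. It is unimodal and vanishes at both ends. Hence $b$ has just one zero besides $0$ and $1$, and $b'>0$ there. Near this zero the binomial noise is nondegenerate. Thus $p_l\to0$ or $p_l\to1$ almost surely. This holds for all small cascades at once, since they are countably many.

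By Lemma 1 and the Borel-Cantelli lemma, we can choose $n_0\ge(\Gamma+2)/\eta$ such that $(P_n)$ holds for all $n\ge n_0$. The small cascades form a compact set in the product topology. For $n=n_0,2n_0,4n_0,\dots$, let $O_n$ consist of those with $p_n\notin(\delta,1-\delta)$. The set $O_n$ is open, because membership depends only on the core and the marks in $[1,n]$. These sets increase by $(P_n)$, and they cover all small cascades. So one of them contains all small cascades.\eop

For any configuration $\sigma$, let $\sigma^-$ be the standard cascade with the same core, marked down wherever $\sigma$ has a down spin in a positive bulk field. Induction over the sites gives $\sigma^-\le\sigma$. The fields at the marks are then no larger than in $\sigma$, so $H_N(\sigma^-)\le H_N(\sigma)$. Every error costs at least two, so $\Delta_N$ is attained by a small cascade.

By Lemma 2 and (\ref{trap}), a small cascade has $M_N\le3/4$ for $N\ge n_1$ exactly when $p_{n_1}\ge1-\delta$. Marks beyond $n_1$ do not affect this condition and may be deleted. Therefore, for all $N\ge N_0:=n_1$,
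\begin{equation}
\Delta_N=\Delta:=\min\{H_{n_1}(\sigma):\sigma\mbox{ a small cascade},\ p_{n_1}\ge1-\delta\}. \label{delta}
\end{equation}

\head{Decay time at low temperature}

Fix a network as in Lemma 2. All estimates in this section are uniform in $N\ge n_1$. A {\it prefix} $\xi$ is a configuration of the core and the first $n_1$ bulk sites, and $H(\xi)$ means $H_{n_1}(\xi)$. Bulk sites see only older sites, which have already been updated. So the probability $\phi(\xi)$ that a sweep with prefix $\xi$ ends with $M_N\le3/4$ depends on nothing else in the past.

\stat{Lemma 3} {\it There is an $\epsilon=O(e^{-\beta(\Gamma+2)})$ with these properties.

(a) If $\xi$ comes from a small cascade with $p_{n_1}\ge1-\delta$, then $\phi(\xi)\ge1-\epsilon$.

(b) If $\xi$ comes from a small cascade with $p_{n_1}\le\delta$, or if $H(\xi)<\Delta$, then $\phi(\xi)\le\epsilon$.}

\pf Continue the sweep through the infinite network. By (\ref{prob}), any $j$ given sites after the prefix all make errors with probability at most $e^{-2\beta j}$. Consider the event that $(n_1,2n]$ contains more than $\eta n/2$ errors for some $n=2^in_1$. Its probability is at most
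\[
\sum_{n=2^in_1}4^ne^{-\beta\eta n}=O(e^{-\beta\eta n_1})=O(e^{-\beta(\Gamma+2)}).
\]
Assume that it does not occur.

For (a), keep the marks in the prefix, mark the later upward errors up, and take $t=n_1$. This cascade is sparse and lies above the actual configuration, so (\ref{trap}) applies. For the first case of (b), mark the later downward errors down and take $t=\infty$. This gives a sparse cascade below the actual configuration. If $H(\xi)<\Delta$, do the same starting from $\xi^-$, which has $p_{n_1}\le\delta$ by (\ref{delta}) and Lemma 2.\eop

\noindent{\it Proof of Theorem 1.} A sweep depends on the previous configuration only through the core. We split the evolution into cycles. A cycle starts with the core all up. It ends after the first sweep which leaves $M_N\le3/4$ (a success) or leaves the core all up. Cycles are independent and identically distributed. Let $L$ be the length of a cycle and $\rho$ its probability of success.

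From any state, one sweep makes the core unanimous with probability at least $2^{-m}$. If the core is all down, the prefix is all down with probability at least $2^{-n_1}$, and Lemma 3(a) applies. So $L$ has a geometric tail, uniformly for large $\beta$. Also $L=1$ with probability $1-O(e^{-2m\beta})$. Hence $\langle L\rangle\to1$, and Wald's identity gives
\[
\langle\tau\rangle=\langle L\rangle/\rho=(1+o(1))/\rho .
\]
The number $G$ of cycles up to the first success is geometric. It satisfies $G\le\tau$ and $\rho\langle\tau-G\rangle\to0$. The exponential law therefore follows once we show that $\rho$ is of order $e^{-\beta\Delta}$.

For the lower bound, take a minimizer in (\ref{delta}). If it has $k\ge m/2$, then $\Delta=\Gamma$ and we may take it to be all down. In either case the first sweep can produce this prefix at total cost $\Delta$. By (\ref{prob}) and Lemma 3(a),
\[
\rho\ge2^{-m-n_1}e^{-\beta\Delta}(1-\epsilon).
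\]

For the upper bound, call the sequence of prefixes in the first $K=\Gamma/2+1$ sweeps a {\it history}. Its cost $c$ is the total cost of the updates which produce it. There are finitely many histories, and each has probability at most $e^{-\beta c}$. Every prefix in a history has $H(\xi)\le c$, by the definition of $V$.

Histories with $c\ge\Delta$ contribute $O(e^{-\beta\Delta})$ to $\rho$. If $c<\Delta$, the core always has a strict majority of up spins, and one of the $K$ sweeps has no error in its prefix. That sweep leaves the core all up, so the cycle ends within $K$ sweeps. By Lemma 3(b) it succeeds with conditional probability at most $K\epsilon$. Thus $\rho=O(e^{-\beta\Delta})$.

Finally let $m$ be odd, so that no field vanishes. A history of cost $c$ then has probability $(1+o(1))e^{-\beta c}$. If $c\le\Delta$, each of its prefixes comes from a small cascade, obtained by marking the errors. Moreover one of its sweeps has no error in the prefix, and so leaves the prefix unanimous.

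Call such a history {\it reversing} if a prefix with $p_{n_1}\ge1-\delta$ appears no later than the first sweep which leaves the core all up. By Lemmas 2 and 3, up to conditional probability $K\epsilon$, the cycle succeeds exactly when its history is reversing. Reversing histories have $c=\Delta$ by (\ref{delta}). Histories with $c>\Delta$ contribute $O(e^{-\beta(\Delta+2)})$. So $\rho=(A+o(1))e^{-\beta\Delta}$, where $A$ is the number of reversing histories. The lower bound on $\rho$ shows that $A\ge1$.\eop

The restriction $m\ge3$ is needed. For $m=2$ we have $\Delta_N=2m=\Gamma=4$. At fixed $N$, success requires an error in the first sweep, and turning all spins down in that sweep costs four. So $2^{-N-2}e^{-4\beta}\le\rho\le(N+2)e^{-4\beta}$ and $\langle\tau\rangle=\exp(4/T+O(1))$.

This law is not uniform in $N$. During the first sweep, with the network grown along with it, $\sigma_l$ has conditional mean $\frac12s_{l-1}\tanh2\beta$. By (\ref{rec}), $s_l$ is a stochastic approximation with drift $-(1-\tanh2\beta)s$. Thus $s_l\to0$, and $M_N\to0$ by the strong law for martingales. At fixed $T>0$ we get $\tau=1$ with probability tending to one as $N\to\infty$.

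\head{Variation from sample to sample}

\noindent{\it Proof of Theorem 2.} We know that no other values occur. Fix $D=2m+jd\le\Gamma$ with $j\ge0$. Every finite pattern of links to older sites has positive probability, so we design the first sites. The redundancy used below goes back to von Neumann [12].

A {\it reference site} is linked once to each core site, so its field is $S$. Take reference sites $v,x_1,\dots,x_j$. For each $i$ add a site $w_i$ with $(m-d/2)/2$ links to $v$ and $(m+d/2)/2$ links to $x_i$. Call $v,w_1,\dots,w_j$ the {\it inputs}.

Suppose $k<m/2$, so that $S\ge d/2$. Turning all inputs down then costs at least $D$. Indeed, the core and $v$ together cost at least $2m$. For each $i$, either $x_i$ is down against the field $S$, or $w_i$ is down against a field of at least $d/2$. The cost $D$ is attained with $k=0$ and marks at the inputs.

A {\it gate} has $\lfloor(m-1)/2\rfloor$ links to each of two given sites, and its remaining one or two links go to a reference site of its own. Consider a standard cascade with $k<m/2$ and no mark on the gate or its reference site. In it, the gate is down exactly when both given sites are down. A chain of gates therefore has an output which is down exactly when all inputs are down.

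Build $Q$ disjoint chains on the same inputs. Then add many followers, each with all its links to one output, shared equally among the outputs. Let $n$ be the total number of bulk sites. As $n\to\infty$, each output together with its followers occupies a fraction tending to $1/Q$ of the list. A small cascade disturbs at most $\Gamma/2$ chains and followers. Choose first $Q$ and then $n$ large. Then every small cascade with $k<m/2$ has $p_n\le\delta$ unless all inputs are down, while the cascade of cost $D$ has $p_n\ge1-\delta$.

By Lemma 1, if $n$ is large, $(P_{2^in})$ holds for all $i\ge0$ with positive conditional probability. Then (\ref{trap}) holds with $n$ in place of $n_1$, and $\Delta\le D$. An optimal small cascade either has $k\ge m/2$ and costs at least $\Gamma\ge D$, or has all inputs down and costs at least $D$. Hence $\Delta=D$.\eop

\head{Many neighbours}

Now $m$ is large, and ``with high probability'' refers to $m\to\infty$. We write $|u|$ for the Euclidean norm of a vector $u$, and put
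\[
a_l=s_{l-1}-h_l,\qquad R=\sqrt{2/\pi}\,m,\qquad S_0=(3R^2)^{1/3}=(6/\pi)^{1/3}m^{2/3}.
\]
Equation (\ref{rec}) becomes
\begin{equation}
s_{l-1}-s_l=\frac{s_{l-1}+a_l-m\sigma_l}{m+2l}. \label{step}
\end{equation}

The mechanism is as follows. A core with sum $S$ costs about $(m^2-S^2)/2$, and each early down spin in the bulk lowers $s$ by about one. The bulk thus reverses at no further cost if $a_l\approx S-l$ for $l\le S$. This vector has squared length about $S^3/3$. By choosing {\it which} core spins are down, one can move $(a_l)$ over roughly a ball of radius $R$, and this gives $S=S_0$. That random projections of a cube are close to balls, with the factor $\sqrt{2/\pi}$, is known [13]; Lemma 7 is the version needed here. We must also show that errors in the bulk cannot do better.

\stat{Lemma 4} {\it With high probability, $\sum_{l\le n}a_l^2\le8m(m+n)$ for all $n$ and all configurations $\sigma$.}

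\pf Fix $\sigma$ before growing the network. Given the past, $a_l$ is a centred sum of $m$ independent signs, so $\E e^{\theta a_l}\le e^{m\theta^2/2}$. Averaging over a centred Gaussian $\theta$ of variance $1/(2m)$ gives $\E e^{a_l^2/4m}\le\sqrt2$. By Markov's inequality and a union bound over $\sigma$, the claim fails at $n$ with probability at most $2^{m+n}2^{n/2}e^{-2(m+n)}$. The sum over $n$ tends to zero.\eop

From now on we work on this event. Lemmas 5 and 6 are deterministic and hold for every $\sigma$.

\stat{Lemma 5} {\it Let $n_0\le m$, $n=n_0+r$ and $30\sqrt m\le y\le m/10$. Suppose $s_l>y$ for $n_0\le l<n$, and let $W$ be the cost of the sites in $(n_0,n]$. If $s_n\le y$, or if at least $r/10$ of these sites are down, then
\[
r\le10W/y+1280\,m^2/y^2 .
\]}

\pf We may assume $r>1280m^2/y^2$. Let $I\subset(n_0,n]$ have at least $r/10$ elements. By Lemma 4, the average of $|a_l|$ over $I$ is at most $(160m^2/r+80m)^{1/2}\le y/2$. So the average of $h_l$ over $I$ is at least $y/2$.

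Let $D$ be the number of down sites in $(n_0,n]$. If $s_n\le y$, summing (\ref{rec}) gives
\[
2ry\ge\sum h_l+m(r-2D)\ge m(r-2D),
\]
and so $D\ge0.4r$. In both cases we can therefore take $I$ to be the set of down sites. This gives $W\ge Dy\ge ry/10$.\eop

\stat{Lemma 6} {\it Let $n_0\le m$ and $z=s_{n_0}\ge500m^{2/3}$. If the total cost of the sites after $n_0$ is at most $0.55z^2$, then $\liminf_NM_N\ge4/5$.}

\pf Put $y=z/10$. By Lemma 5 it suffices to show that $s_l>y$ for all $l\ge n_0$. Suppose instead that $n>n_0$ is the first index with $s_n\le y$. Lemma 5 gives $n-n_0\le56z$, and Lemma 4 then gives $\sum_{n_0<l\le n}|a_l|\le162\,m\sqrt z$.

The function
\[
\Phi(s)=\int_0^{s^+}\frac{2mv}{m+v}\,dv
\]
is convex, with $0\le\Phi'\le m$ for $s\le m$. For $n_0<l\le n$, convexity and (\ref{step}) yield
\[
\Phi(s_{l-1})-\Phi(s_l)\le2s_{l-1}{\bf 1}_{\{\sigma_l=-1\}}+|a_l|\le2(-\sigma_lh_l)^++3|a_l| .
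\]
Summing gives $\Phi(z)-\Phi(y)\le0.55z^2+500m\sqrt z$. On the other hand, since $z\le m$,
\[
\Phi(z)-\Phi(y)\ge z^2\int_{0.1}^1\frac{2v}{1+v}\,dv>0.6z^2 .
\]
Hence $z^{3/2}<10^4m$, which contradicts $z\ge500m^{2/3}$.\eop

Fix a constant $C$ and let $n_2=\lceil Cm^{2/3}\rceil$. Suppose $|S|=O(m^{2/3})$. By (\ref{step}) each step changes $s$ by at most four, so $s_l=O(m^{2/3})$ for $l\le n_2$. By Lemma 4, $\sum_{l\le n_2}|a_l|=O(m^{4/3})$. Summing (\ref{step}) now gives, uniformly in the spins and in $n\le n_2$,
\begin{equation}
s_n=S+\sigma_1+\dots+\sigma_n+O(m^{1/3}). \label{walk}
\end{equation}

We generate the $i$th draw of site $l$ as follows. Choose an independent uniform core site $U_{li}$. With probability $m/(m+2l-2)$ the draw is $U_{li}$. Otherwise it is a uniform entry of the appended part of the list. For $l\le n_2$, core sites $j$, and $u\in[-2,2]^{n_2}$, define
\[
b_l=S-\sum_{i=1}^m\sigma_{U_{li}},\qquad
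Y_j(u)=\sum_{l,i}u_l\Big({\bf 1}_{\{U_{li}=j\}}-\frac1m\Big),
\]
and $F(u)=\sum_j|Y_j(u)|$. Then $\sum_jY_j(u)=0$ and
\begin{equation}
u\cdot b=-\sum_{j\in{\rm core}}\sigma_jY_j(u)\le F(u). \label{dual}
\end{equation}

\stat{Lemma 7} {\it With high probability, for all $\sigma$ and all $u\in[-2,2]^{n_2}$,
\[
\sum_{l\le n_2}|a_l-b_l|\le m^{5/4},\qquad\big|F(u)-R|u|\big|\le m^{5/4}.
\]}

\pf Fix $\sigma$ and signs $\omega_l=\pm1$. Given the past, $a_l-b_l$ is the centred sum of $m$ independent variables, each equal to $\sigma_{U_{li}}$ minus the spin actually drawn. They lie in $\{0,\pm2\}$ and are nonzero with probability at most $2n_2/m$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we obtain for $\theta=m^{-1/6}$
\[
\E\exp\Big(\theta\sum_l\omega_l(a_l-b_l)\Big)\le e^{8\theta^2n_2^2}=e^{O(m)} .
\]
There are $2^{m+2n_2}$ choices of $\sigma$ and $\omega$. So the first bound fails with probability at most $\exp(O(m)-m^{13/12})$.

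For the second bound we use the $L^1$ Berry-Esseen inequality ([14], Chapter 4). It says that a sum of independent centred variables $X_i$ with total variance $v^2$ is within Wasserstein distance $O(\sum\E|X_i|^3/v^2)$ of $N(0,v^2)$. The summands of $Y_j(u)$ are bounded by two, and its variance is $(1-1/m)|u|^2$. Hence $\E F(u)=R|u|+O(m)$, uniformly in $u$.

Changing one of the $mn_2$ variables $U_{li}$ changes $F(u)$ by at most four. By the bounded differences inequality [15], $|F(u)-\E F(u)|>\frac12m^{5/4}$ has probability at most $2\exp(-cm^{5/6})$, with $c=c(C)>0$. A grid of spacing $1/m$ in the cube has $\exp(O(m^{2/3}\log m))$ points, so the estimate holds on the whole grid with high probability. Rounding $u$ to the grid changes $F(u)$ and $R|u|$ by $O(n_2)$.\eop

\noindent{\it Proof of Theorem 3, lower bound on $\Delta$.} Take a minimizer in (\ref{delta}) with no marks beyond $n_1$. Its total cost is $\Delta$, and $M_N\le3/4$ for all large $N$. If $S\le S_0$, then $\Delta\ge V(k)\ge(m^2-S_0^2)/2$ and we are done. So let $S>S_0$. The bulk cost is
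\[
W=\Delta-V(k)\le\Gamma-V(k)\le(S+1)^2/2,
\]
and Lemma 6 forces $S<500m^{2/3}$.

Fix $\gamma\in(0,1/2)$ and put $y=\gamma m^{2/3}$. For large $N$ at least one eighth of the spins are down. By Lemma 5, $s_l$ therefore cannot stay above $y$ for ever, and it first reaches a value at most $y$ within $Cm^{2/3}$ steps, where $C$ depends only on $\gamma$. We use (\ref{walk}) and Lemma 7 with this $C$.

By (\ref{walk}), the walk $S+\sigma_1+\dots+\sigma_l$ has by then fallen below $2y$. For each integer $v$ with $2y<v\le S$, let $l(v)$ be its first step from $v$ to $v-1$. At that step $\sigma_l=-1$ and $s_{l-1}=v+O(m^{1/3})$. Set $u_{l(v)}=v/S$, and $u_l=0$ at all other steps. Then $0\le u_l\le1$ and $|u|^2\le S/3+1$. By (\ref{dual}) and Lemma 7,
\begin{align*}
W\ge2\sum_lu_lh_l&=2\sum_lu_ls_{l-1}-2\,u\cdot a\\
&\ge\frac{2(S^3-8y^3)}{3S}-2R\sqrt{S/3}-O(m^{5/4}).
\end{align*}
Now $2R\sqrt{S/3}=\frac23S_0^{3/2}S^{1/2}$ and $V(k)\ge(m^2-S^2)/2$. Therefore
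\[
\Delta\ge\frac{m^2}2+\frac{S^2}6-\frac23S_0^{3/2}S^{1/2}-6\gamma^3m^{4/3}-O(m^{5/4}).
\]
The inequality of arithmetic and geometric means gives $S^2+3S_0^2\ge4S_0^{3/2}S^{1/2}$. Thus, with high probability,
\[
\Delta\ge(m^2-S_0^2)/2-7\gamma^3m^{4/3},
\]
and $\gamma$ is arbitrary.

\medskip
\noindent{\it Upper bound on $\Delta$.} Here $o(\cdot)$ is meant in probability. Take $C=502$, choose $k$ with $S=S_0+O(1)$, and put $u_l=(1-l/S)^+$. Then $|u|^2=S/3+O(1)$, so $R/|u|=(1+o(1))S$. Turn down the $k$ core spins with the largest $Y_j(u)$. By (\ref{dual}), $u\cdot b=g(k)$, where $g(i)$ is twice the sum of the $i$ largest $Y_j(u)$.

The function $g$ is concave and vanishes at $0$ and $m$. It has its maximum $F(u)$ at $k^*=\#\{j:Y_j(u)>0\}$. The pair $(Y_1(u),Y_2(u))/|u|$ is a sum of independent vectors of size $O(1/|u|)$, and its covariance matrix tends to the identity. It therefore converges to two independent standard normal variables. Exchangeability and Chebyshev's inequality give $k^*=m/2+o(m)$. Since also $k=m/2+o(m)$, concavity and Lemma 7 give
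\[
u\cdot b=(1-o(1))F(u)=R|u|-o(m^{4/3}).
\]

Let $\omega_l$ be the sign of $b_l-Ru_l/|u|$, and fix $\theta\in(0,1)$. By (\ref{dual}) and Lemma 7,
\[
(u+\theta\omega)\cdot b\le R|u+\theta\omega|+m^{5/4}
\le R|u|+\theta R\,\frac{\omega\cdot u}{|u|}+\frac{\theta^2Rn_2}{2|u|}+m^{5/4}.
\]
Subtracting the previous equation and dividing by $\theta$, we find
\[
\sum_{l\le n_2}\Big|b_l-\frac{Ru_l}{|u|}\Big|\le\theta\,O(m^{4/3})+o(m^{4/3})/\theta .
\]
As $\theta$ is arbitrary, the sum is $o(m^{4/3})$. By Lemma 7, whatever the bulk spins are,
\[
\sum_{l\le n_2}|a_l-(S-l)^+|=o(m^{4/3}).
\]

Now set the first $n_2$ bulk spins down, and let all later spins follow their fields. By (\ref{walk}), $s_{l-1}=S-l+O(m^{1/3})$ for $l\le n_2$. Hence
\[
h_l^+\le|a_l-(S-l)^+|+O(m^{1/3}),
\]
and the whole bulk cost is $o(m^{4/3})$. Also $s_{n_2}\le-500m^{2/3}$. Lemma 6, applied to $-\sigma$ with $n_0=n_2$, gives $\limsup_NM_N\le-4/5$. Consequently
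\[
\Delta\le V(k)+o(m^{4/3})=(m^2-S_0^2)/2+o(m^{4/3}).
\]
This completes the proof of Theorem 3.\eop

\head{Conclusion}

For $m\ge3$ the decay time follows an Arrhenius law, uniformly in the size of a large network, and the power law left open in [3] is excluded. The constant is not a function of $m$ alone. It is the barrier $\Delta$, which is fixed by finitely many old sites and stays random as $N\to\infty$. In our units the fits of [3] are about $3.2$ for $m=2$ and $25$ for $m=7$. They may be compared with the exact value $4$ at fixed size, and with the exact range $14,16,\dots,32$.

For odd $m\ge3$, Theorem 1 also gives the next term for the median decay time on a fixed network:
\[
\frac1{\ln\tau_{\rm med}}=\frac T\Delta+\frac{\ln(A/\ln2)}{\Delta^2}\,T^2+o(T^2).
\]
Since $A\ge1$, the quadratic term is always positive. The correction is thus of order $T^2$, rather than the $O(T^3)$ proposed in [1]. We have not computed the probabilities of the individual values of $\Delta$, and our proofs do not cover updates in random order.

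\head{References}

\parindent 0pt

[1] M.A. Sumour and M.M. Shabat, Int. J. Mod. Phys. C 16, no. 4 (2005); cond-mat/0411055.

[2] R. Albert and A.-L. Barab\'asi, Rev. Mod. Phys. 74, 47 (2002).

[3] M.A. Sumour, M.M. Shabat and D. Stauffer, cond-mat/0504460.

[4] F.W.S. Lima and D. Stauffer, cond-mat/0505477.

[5] A. Bovier and F. Manzo, cond-mat/0107376.

[6] S. Dommers, F. den Hollander, O. Jovanovski and F.R. Nardi, arXiv:1602.08900.

[7] T. Antunovi\'c, E. Mossel and M.Z. R\'acz, Combin. Probab. Comput. 25, 797 (2016).

[8] A. Makur, E. Mossel and Y. Polyanskiy, arXiv:1811.03946.

[9] S. Briend, L. Devroye and G. Lugosi, arXiv:2306.01727.

[10] E.D. Demaine et al., arXiv:1401.7970.

[11] R. Pemantle, Probab. Surveys 4, 1 (2007); see also Ann. Probab. 18, 698 (1990).

[12] J. von Neumann, in Automata Studies; Princeton University Press (1956), p. 43.

[13] Z. Kabluchko, J. Prochno and C. Th\"ale, arXiv:1910.02676.

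[14] L.H.Y. Chen, L. Goldstein and Q.-M. Shao, Normal Approximation by Stein's Method; Springer (2011).

[15] C. McDiarmid, in Surveys in Combinatorics; Cambridge University Press (1989), p. 148.

\end{document}
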